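\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{The Approximability of Satisfiable\\ Rooted Phylogeny Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky and Mueller proved that satisfiability of conjunctions of clauses built
from rooted triples $xy|z$ is in P if the permitted clauses are tame, and
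NP-complete otherwise. We determine for which clauses this hardness takes its
strongest form. Join $x$ and $y$ whenever a clause has a literal $xy|z$. If the
resulting graph is neither an edge nor a path with two edges, then it is NP-hard,
under randomized reductions, to tell satisfiable formulas from formulas on which
every tree behaves like a random tree. A random tree is then an optimal
approximation even for satisfiable formulas. For all other clauses the two kinds
of formulas can be told apart in polynomial time. For the forbidden triple
problem, where a random tree achieves $2/3$, we show that the approximation
threshold of satisfiable instances is the integrality gap of a semidefinite
program, and that it lies between $2\sqrt2-2>0.828$ and $7/8$. The hardness
results start from the Unique Games Theorem and need no hypothesis with perfect
completeness.
\end{abstract}

\section{Introduction}

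In a rooted phylogeny problem we are given local information about the leaves of
an unknown rooted binary tree, and we look for a tree that fits it. The basic
unit of information is the \emph{rooted triple} $xy|z$, which says that some
vertex is an ancestor of $x$ and $y$ but not of $z$. Conjunctions of triples can
be solved in polynomial time~\cite{ASSU}. The forbidden triple
problem~\cite{Bryant} and the subtree avoidance problem~\cite{NSW} involve
disjunctions of triples, and both are NP-complete.

Bodirsky and Mueller~\cite{BM} classified all problems of this kind. Apart from
trivial clauses, the tractable ones are the \emph{tame} clauses
$xy|z_1\vee\dots\vee xy|z_p$, and any other clause leads to an NP-complete
problem. Bodirsky, Jonsson, and Pham~\cite{BJP} extended the dichotomy to all
Boolean combinations of triples and equalities. These results say that we cannot
satisfy \emph{all} clauses of a satisfiable formula efficiently. They do not say
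how many clauses we can satisfy.

For formulas that are only \emph{almost} satisfiable the answer is known.
Chatziafratis and Makarychev~\cite{CM}, building on work about
orderings~\cite{GHMRC}, showed that no efficient algorithm beats a suitably biased
random tree. They assumed the Unique Games Conjecture~\cite{Khot}, for which a
proof has recently been given~\cite{UG}. Their theorem also applies to tame
clauses, so it does not see the dichotomy and cannot extend as it stands to
satisfiable formulas. Reductions from Unique Games usually lose satisfiability,
and the known general remedy~\cite{BKLM} assumes the stronger Rich 2-to-1
Conjecture~\cite{BKM}. For orderings, satisfiability is known to help
approximation algorithms~\cite{CS,Mak}.

In this paper we strengthen the dichotomy of~\cite{BM} to a classification with
three cases (Theorem~\ref{thm:main}). Call a clause \emph{narrow} if there are
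variables $c,y_1,y_2$ such that each literal has the form $cy_1|z$ or $cy_2|z$,
and \emph{wide} otherwise.
\begin{itemize}
\item Tame clauses can be solved exactly, by~\cite{BM}.
\item For narrow clauses that are not all tame, it is hard to satisfy some
constant fraction of a satisfiable formula. However, a polynomial-time algorithm
tells satisfiable formulas from \emph{quasirandom} ones, on which every tree
behaves like a random tree.
\item For every wide clause it is hard to tell satisfiable formulas from
quasirandom ones. So the optimal bound of~\cite{CM} holds already for satisfiable
formulas.
\end{itemize}
Here and below, \emph{hard} means NP-hard under randomized polynomial-time
reductions with bounded error. The middle case is a real exception. It contains
the forbidden triple problem, for which we satisfy more than $82.8\%$ of the
clauses of a satisfiable formula, against $2/3$ for a random tree. For this problem we
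also identify the exact threshold between easy and hard, and show that it is at
most $7/8$ (Theorem~\ref{thm:forbidden}).

To keep satisfiability in the reduction, we first transform a unique game so that
the errors of a good labeling are sparse everywhere, not just on average
(Section~\ref{sect:ug}). We then encode labels by points on a cycle and keep only
a sparse random set of clauses. The remaining errors can be removed by rotating
the points, which amounts to solving a system of difference constraints. The
soundness analysis follows the multi-scale method of~\cite{GHMRC,CM}.

\section{Phylogeny Problems}\label{sect:phylo}

All trees are finite, rooted, and binary. We draw them in the plane, so that the
leaves are ordered and the leaves below a vertex form an interval. The
\emph{shape} of a $k$-tuple of leaves is the tree with leaf set
$[k]=\{1,\dots,k\}$ that the tuple induces, or the symbol $\bot$ if two entries
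coincide. The root of a shape divides $[k]$ into two parts, the \emph{top split}.
A \emph{caterpillar} is a tree whose inner vertices lie on a single path from the
root. Distances between probability laws are total variation distances.

A \emph{clause} is a non-empty disjunction of literals $xy|z$, each with three
distinct variables. We call $\{x,y\}$ the \emph{pair} of the literal, and identify
the variables of a clause with $[k]$. A clause is \emph{trivial} if all trees on
$[k]$ satisfy it. From now on all clauses are non-trivial.

\begin{defi}
The \emph{pair graph} of a clause has the pairs of its literals as edges. The
clause is \emph{tame} if there is only one edge, and \emph{narrow} if it is tame
or there are exactly two edges and they meet. Otherwise it is \emph{wide}. The
edges of a narrow clause are written $\{c,y_1\}$ and $\{c,y_2\}$, with $y_1=y_2$
in the tame case.
\end{defi}

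A \emph{class} $\cC$ is a finite set of clauses. As in~\cite{BM} variables may be
identified, so we assume that $\cC$ is closed under this operation. (Literals with
a repeated variable are deleted, and empty or trivial results are discarded.)
Identification preserves tameness and narrowness. A \emph{$\cC$-formula} $\Phi$ is
a non-empty list of \emph{constraints}, each of which applies a clause of $\cC$ to
a tuple of distinct variables. If only the clause $\phi$ is used, we speak of a
\emph{$\phi$-formula}.

We write $\val(\Phi)$ for the largest fraction of constraints satisfied by a tree
whose leaves are the variables. Nothing is gained by sending several variables to
one leaf, because that leaf can be expanded into a subtree.

\begin{prob}[$\Gap(\cC,s)$]\ \\
INSTANCE: A $\cC$-formula $\Phi$ that is satisfiable or has $\val(\Phi)\le s$.\\
QUESTION: Is $\Phi$ satisfiable?
\end{prob}

Take a tree and a probability distribution on its leaves, and consider the law of
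the shape of $k$ independent leaves. Let $\cR_k$ be the convex hull of all these
laws. The \emph{random threshold} $\rho(\phi)$ is the supremum over $\cR_k$ of the
probability that the shape is different from $\bot$ and satisfies $\phi$. By
placing the variables independently, we satisfy in expectation a fraction
arbitrarily close to $\rho(\phi)$ of any $\phi$-formula. This is the biased random
assignment of~\cite{CM}.

\begin{defi}
A $\phi$-formula is \emph{$\eps$-quasirandom} if, for every tree on its variables,
the law of the shape of a random constraint is within distance $\eps$ of $\cR_k$.
For a formula with several clauses we take this distance for each clause
separately, and require that the average, weighted by the numbers of constraints,
is at most $\eps$.
\end{defi}

An $\eps$-quasirandom $\phi$-formula has value at most $\rho(\phi)+\eps$, and the
analogous bound holds for any other objective that depends on the shapes. This is
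in the spirit of the \emph{useless} predicates of Austrin and H\aa stad~\cite{AH}.

\begin{exa}
The \emph{forbidden triple} $cy_1|y_2\vee cy_2|y_1$ is narrow and not tame, and
its random threshold is $2/3$. A disjunction of $t\ge2$ forbidden triples on
disjoint variables, as in the subtree avoidance problem, is wide and has random
threshold $1-3^{-t}$. The clause $xy|z\vee uv|w$ is wide and has random threshold
$5/9$. The clause $cy_1|z\vee cy_2|z\vee cy_3|z$ is wide as well.
\end{exa}

We need three lemmas about trees. The first rests on the fact that trees have
linear VC dimension; see also~\cite{Avd}.

\begin{lem}\label{lem:sample}
For all $k$ and $\eps>0$ there is an integer $\Delta$ with the following property.
Draw $\Delta n$ independent samples from any distribution on $k$-tuples of $n$
variables. With probability $1-o(1)$ as $n\to\infty$, for all trees on the
variables simultaneously, the empirical law of the shape is within $\eps$ of its
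true law.
\end{lem}
\begin{proof}
Fix $t$ sets of three variables, and let $R$ consist of the $t$ triples that some
tree induces on them. The algorithm of~\cite{ASSU} builds a hierarchy of clusters
from $R$. The children of a cluster $K$ are the components of the graph with an
edge $xy$ for each $xy|z\in R$ inside $K$. This hierarchy displays, and hence
determines, $R$.

Go through the clusters bottom-up. At $K$, keep selecting triples inside $K$ whose
edge joins two components of the forest of edges selected so far. Fewer than $n$
triples are selected in total, and they give the same hierarchy as $R$. So there
are at most $\sum_{j<n}\binom{3t}{j}$ possibilities for $R$.

A shape is determined by its triples. Hence trees produce at most
$(e\Delta k^3)^n$ different lists of shapes on any $2\Delta n$ tuples. By the
Vapnik--Chervonenkis inequality~\cite{VC}, the frequency of a given set of shapes
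is off by more than $\eps$ for some tree with probability at most
$4(e\Delta k^3)^n e^{-\eps^2\Delta n/8}$. This is $o(1)$ if $\Delta$ is large.
\end{proof}

The second lemma is a version of the coarse solutions of~\cite{CM}.

\begin{lem}\label{lem:coarse}
Let $\mu$ be a distribution on the leaves of a tree with all atoms at most $1/q$.
The leaves can be partitioned into at most $2q$ \emph{cells}, each a union of at
most two intervals and of measure at most $3/q$, such that the shape of leaves
from distinct cells depends only on the cells.
\end{lem}
\begin{proof}
For $j\in[q]$, mark the leaf at which the cumulative measure first reaches $j/q$.
An interval without marked leaves has measure at most $1/q$. The union of the
paths from the marked leaves to the root decomposes into at most $2q-1$ chains.
Each chain starts at a marked leaf or at a branching vertex of this union, and
ends just below the next branching vertex or at the root. Assign each leaf to the
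first chain met by its path to the root. The cell of a chain consists of two
intervals without marked leaves, or of one interval with one marked leaf. For
leaves attached to distinct chains, the shape does not depend on where on the
chains they are attached.
\end{proof}

The \emph{coarse shape} of a tuple is its shape if the entries lie in distinct
cells, and $\bot$ otherwise.

The \emph{maximal correlation} of random variables $X,Y$ is the least $\lambda$
such that $\Var\E[f(X)\mid Y]\le\lambda^2\Var f(X)$ for all bounded $f$. For
jointly Gaussian vectors it equals the largest correlation of linear functions of
them. The third lemma says that shapes hardly notice weak correlation, however
large the tree is.

\begin{lem}\label{lem:decouple}
Let $X,Y$ have maximal correlation at most $\lambda\in(0,1]$. Given $(X,Y)$, draw
a leaf $l_1$ from a distribution that depends only on $X$, and let $l_2,\dots,l_k$
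be leaves determined by $Y$. Replacing $l_1$ by an independent leaf with the same
law changes the law of the shape, or of the coarse shape, by $O(k\sqrt\lambda)$.
\end{lem}
\begin{proof}
For fixed $l_2,\dots,l_k$, the (coarse) shape depends only on whether $l_1$ equals
one of them, shares its cell, or lies below a given child of one of their youngest
common ancestors. So it is constant on each of $O(k)$ intervals.

Using extra randomness, write $l_1$ as a monotone function of a uniform
$U\in[0,1]$. For each $t$ we have $\E|\Pr(U\le t\mid Y)-t|\le\lambda/2$. Apply this
to the multiples of $1/m$, where $m=\lceil\lambda^{-1/2}\rceil$. By monotonicity,
\[
\E\sup_t|\Pr(U\le t\mid Y)-t|\le 1/m+m\lambda/2\le2\sqrt\lambda .
\]
Summing over the $O(k)$ intervals proves the claim.
\end{proof}

\section{Unique Games}\label{sect:ug}

A \emph{game} has a vertex set $V$, a label set $\Lambda$, and a probability
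distribution on \emph{arcs} $(u,v,\pi)$, where $u,v\in V$ and $\pi$ is a
permutation of $\Lambda$. Parallel arcs are allowed. We require that the tail $u$
is uniform, and that the distribution is invariant under the \emph{reversal}
$(u,v,\pi)\mapsto(v,u,\pi^{-1})$. A labeling $\ell\colon V\to\Lambda$
\emph{violates} the arc if $\pi(\ell(u))\ne\ell(v)$. The \emph{value} of the game
is the maximum of $\Pr[\pi(\ell(u))=\ell'(v)]$ over all pairs of labelings
$\ell,\ell'$.

\begin{thm}[Unique Games Theorem~\cite{UG}]\label{thm:ug}
For every $\eta>0$ there is a polynomial-time reduction from 3SAT to games with a
fixed label set such that satisfiable instances give games with a labeling that
violates a random arc with probability at most $\eta$, and unsatisfiable instances
give games of value at most $\eta$.
\end{thm}

The usual formulation uses bipartite multigraphs. To obtain ours, add the reverse
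of each edge, split each vertex into as many copies as its degree, and let each
end of an arc choose a random copy. Theorem~\ref{thm:ug} is the statement
conjectured in~\cite{Khot}, and we use nothing else from~\cite{UG}.

\begin{defi}
A labeling is \emph{$\gamma$-sparse} if there is a set $O$ of arcs such that every
violated arc or its reverse lies in $O$, and for \emph{every} vertex $u$, a random
arc with tail $u$ lies in $O$ with probability at most $\gamma$.
\end{defi}

A labeling from Theorem~\ref{thm:ug} need not be sparse: it may violate everything
in a small component of the game. We remove such regions by a product
construction. Products with resampled coordinates are familiar from~\cite{RST}.

\begin{prop}\label{prop:sparse}
For every $\gamma>0$ there is a polynomial-time reduction from 3SAT to games with
a fixed label set such that satisfiable instances give games with a
$\gamma$-sparse labeling, and unsatisfiable instances give games of value at most
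$\gamma$.
\end{prop}
\begin{proof}
We may assume that $\gamma<1$ is rational. Put $\beta=\gamma/5$ and choose $J$
with $(1-\beta/2)^J\le\beta$. Write $|g|$ for the distance of $g\in\Z_H$ from $0$
on the cycle. Choose $H$ so large that $Z=\sum_{g\in\Z_H}(1+|g|)^{-1}\ge10J/\beta$,
and let $\nu(g)=1/(Z(1+|g|))$. Put $\omega=\beta/(2J)$, and take a game from
Theorem~\ref{thm:ug} with $\eta=\omega^H/4$.

The new game has vertex set $(V\times\Z_H)^J$ and label set $[J]\times\Lambda$. An
arc is drawn independently in each of the $J$ \emph{blocks}. With probability
$\beta$ the block is \emph{reset}: its two ends are independent and uniform, and
its labels are matched by the identity. Otherwise the block makes a \emph{step}
from $(u,g)$ to $(v,g')$. Here $(u,v,\pi)$ is a random old arc, $g$ is uniform,
$g'-g$ has law $\nu$, and the labels of the block are matched by $\pi$.

Suppose that the old value is at most $\eta$, and fix two labelings of the new
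game. The block named by the label of the tail is reset with probability $\beta$.
Now fix $j$, and condition on a step in block $j$, on its $g,g'$, and on all other
blocks. The two labels are then functions of $u$ and of $v$, so they name block
$j$ and match with probability at most $\eta$. The new value is therefore at most
$\beta+J\eta\le\gamma$.

Suppose next that $\ell$ violates old arcs with probability at most $\eta$. Let
$b(u)$ be the probability of a violation given the tail $u$, let $P$ be the
transition operator of the old game, and put $h=\sum_{i\ge0}2^{-i}P^ib$. Then
\[
b\le h,\qquad Ph\le2h,\qquad \E h\le2\eta .
\]
Let $d(u)$ be the largest $d\in\{0,\dots,H\}$ with $h(u)\le\omega^d$, or $0$ if
there is none. Call $(u,g)$, where $0\le g<H$, \emph{active} if $g<d(u)$. Active
pairs have $b(u)\le\beta$. At least half of all pairs are active, since $d(u)=H$
with probability at least $1/2$ by Markov's inequality.

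Let $r(u,g)$ be the distance from $g$ to $\{0,d(u)\}$ on the cycle. Call a step
from $(u,g)$ to $(v,g')$ \emph{unusual} if
\begin{enumerate}
\item[(a)] $d(v)\le d(u)-2$, or
\item[(b)] $|d(v)-d(u)|\le1$, exactly one end is active, and $r(v,g')\le r(u,g)$.
\end{enumerate}
If exactly one end of a step is active, then the step or its reverse is unusual.
Fix the tail $(u,g)$. In case (a) we have $h(v)>h(u)/\omega$, which has
probability at most $2\omega=\beta/J$. In case (b), put $r=r(u,g)$. Then $g'$ is
within distance $r+1$ of $\{0,d(u)\}$, which leaves at most $4r+6$ values. Also
$|g'-g|\ge r-1$, since otherwise both ends or neither end would be active. So (b)
has probability at most $(4r+6)/(Z\max(1,r))\le10/Z\le\beta/J$.

Give a new vertex the label $(j,\ell(u_j))$, where $j$ is its first active block,
and any label if there is no active block. Let $O$ consist of the arcs for which
\begin{enumerate}
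\item[(i)] the head has no active block, or
\item[(ii)] the first active block of the tail is reset or uses a violated old
arc, or
\item[(iii)] some block makes an unusual step.
\end{enumerate}
Given any tail, these events have probability at most $(1-\beta/2)^J$, $2\beta$,
and $2\beta$, so at most $\gamma$ in total. Suppose that neither an arc nor its
reverse is in $O$. By (i), both ends have active blocks. Let $j$ be the first
block that is active at either end. By (ii) it makes a step along an arc that is
not violated, and by (iii) it is active at both ends. So the new arc is not
violated.
\end{proof}

\section{The Algorithm}\label{sect:alg}

In this section we treat narrow clauses. Their solutions never have a top split
that separates $c$ from both $y_1$ and $y_2$. We relax this to the requirement of
a right angle at $c$, in analogy with the algorithm of Chor and Sudan for
betweenness~\cite{CS}.

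\begin{defi}
A \emph{$\delta$-representation} of a formula with narrow clauses is an injective
map $x\mapsto p_x$ from its variables to a Euclidean space such that each
constraint satisfies
\[
|\langle a,b\rangle|\le\delta\min(|a|,|b|)\sqrt S .
\]
Here $a=p_{y_1}-p_c$, $b=p_{y_2}-p_c$, and $S$ is the sum of $|p_x-p_y|^2$ over
all unordered pairs of variables of the constraint.
\end{defi}

For a forbidden triple we have $S\le6\max(|a|,|b|)^2$, and hence
\begin{equation}\label{eq:cos}
|\langle a,b\rangle|<3\delta|a||b| .
\end{equation}

\begin{lem}\label{lem:sdp}
For each rational $\delta\in(0,1)$, there is a polynomial-time algorithm that
either fails or returns the Gram matrix of a $\delta$-representation, and that
never fails on a satisfiable formula with narrow clauses.
\end{lem}
\begin{proof}
The condition on a constraint says that
$\bigl(\begin{smallmatrix}\delta|a|^2&\langle a,b\rangle\\
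\langle a,b\rangle&\delta S\end{smallmatrix}\bigr)$ and the same matrix with
$|b|^2$ in place of $|a|^2$ are positive semidefinite. The entries are linear in
the Gram matrix $X$. Let $n$ be the number of variables and
$K=\lceil4/\delta\rceil$, and add the conditions
$\frac12K^{-2n}I\preceq X\preceq2nI$.

Suppose that a tree satisfies the formula. Give its non-root vertices pairwise
orthogonal vectors, of length $K^{-h}$ at depth $h$, and let $p_x$ be the sum of
the vectors on the path from the root to $x$. If the youngest common ancestor of
$x\neq y$ has depth $h$, then $|p_x-p_y|^2K^{2h+2}\in[2,8/3]$. Each constraint has
a true literal $cy_i|z$, so $\min(|a|,|b|)\le(2/K)\sqrt S$. Moreover,
$\langle a,b\rangle$ is the sum of the squared lengths along the common part of
the paths from $c$ to $y_1$ and to $y_2$. Thus
$0\le\langle a,b\rangle\le\min(|a|,|b|)^2$, and $p$ is a
$(\delta/2)$-representation. Its Gram matrix lies between $K^{-2n}I$ and $nI$. The
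feasible region therefore contains a ball of radius $2^{-O(n)}$, and the ellipsoid
method finds a point in it in polynomial time.
\end{proof}

\begin{thm}\label{thm:alg}\
\begin{enumerate}
\item Let $\cC$ consist of narrow clauses with at most $k$ variables. There is a
polynomial-time algorithm that accepts all satisfiable $\cC$-formulas and rejects
all $\frac1{8k}$-quasirandom ones.
\item A formula of forbidden triples with a $\delta$-representation has value at
least $2\sqrt2-2-O(\delta)$. For a satisfiable formula, a tree that achieves this
in expectation can be found in randomized polynomial time.
\end{enumerate}
\end{thm}
\begin{proof}
Take the motion-invariant measure on hyperplanes, normalized so that the
hyperplanes separating two points have measure equal to their distance. Given a
$\delta$-representation, split its points by a hyperplane drawn from this measure,
conditioned on splitting them, and recurse on both sides. (This is the process of
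Nagel and Weiss~\cite{NW}. Each hyperplane can be drawn efficiently by rejection
sampling.) The top split of a constraint is made by a random hyperplane
conditioned on splitting the points of that constraint. So it separates $x$ from
$y$ with probability $|p_x-p_y|/W$, where $W$ is the measure of the hyperplanes
that split these points. Note that $W\ge\sqrt S/k$.

(1) Let $e(x,y)$ be the indicator that the top split separates $x$ from $y$, and
put
\[
Q=\tfrac32e(y_1,y_2)-e(c,y_1)-e(c,y_2),\qquad Q(\bot)=-1 .
\]
We have $|a|+|b|\le(2|a-b|^2+4\langle a,b\rangle)^{1/2}\le\sqrt2|a-b|+2\sqrt{\delta S}$.
So $\E Q\ge-2k\sqrt\delta$ for every constraint, and some tree has at least this
average over the constraints.

A law in $\cR_{k'}$, where $k'\le k$, is invariant under permutations. Conditioned
on not giving $\bot$, it therefore separates all pairs with the same probability,
which is at least $2/k$. Hence it has $\E Q\le-1/k$. As $|Q|\le2$, every tree on a
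$\frac1{8k}$-quasirandom formula has average at most $-1/(2k)$. Choose $\delta$
with $2k\sqrt\delta<1/(2k)$, and accept if the algorithm of Lemma~\ref{lem:sdp}
does not fail.

(2) A forbidden triple holds if and only if its top split separates $y_1$ from
$y_2$, and $W$ is half the perimeter of the triangle. By~\eqref{eq:cos} we have
$|a-b|^2\ge(1-3\delta)(|a|+|b|)^2/2$. So the constraint holds with probability
\[
\frac{2|a-b|}{|a|+|b|+|a-b|}\ \ge\ \frac2{1+\sqrt2}-O(\delta)\ =\ 2\sqrt2-2-O(\delta).\qedhere
\]
\end{proof}

\section{Complexity Classification}\label{sect:hard}

We now state the two main results.

\begin{thm}\label{thm:main}
Let $\cC$ be a class of clauses.
\begin{enumerate}
\item If all clauses of $\cC$ are tame, then satisfiability is in P~\cite{BM}.
Otherwise $\Gap(\cC,s)$ is hard for some $s<1$.
\item If all clauses of $\cC$ are narrow, then for some $\eps>0$ satisfiable
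formulas can be told from $\eps$-quasirandom formulas in polynomial time.
\item If $\phi\in\cC$ is wide, then for every $\eps>0$ there is a randomized
polynomial-time reduction from 3SAT that maps satisfiable instances to satisfiable
$\phi$-formulas, and unsatisfiable instances to $\eps$-quasirandom
$\phi$-formulas. In particular, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no
polynomial-time algorithm satisfies a fraction $\rho(\phi)+\eps$ of every
satisfiable $\phi$-formula.
\end{enumerate}
\end{thm}

Some wide clauses, for instance those satisfied by all caterpillars, have
$\rho(\phi)=1$. For them a random tree is trivially optimal, and the gap in (1)
comes from identifying variables.

Let $\alpha_\delta$ be the infimum of $\val(\Phi)$ over all formulas of forbidden
triples that have a $\delta$-representation, and let
$\alpha=\sup_{\delta>0}\alpha_\delta$.

\begin{thm}\label{thm:forbidden}
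For formulas of forbidden triples, telling satisfiable formulas from those of
value at most $s$ is in P if $s<\alpha$, and hard if $\alpha<s<1$. Moreover,
$2\sqrt2-2\le\alpha\le7/8$.
\end{thm}

Both theorems follow from one reduction, which works for every clause that is not
tame. Fix such a clause $\phi$ with variables $[k]$. The reduction combines two
ways of satisfying $\phi$: a pattern on a cycle that survives rotations and small
perturbations, and random splits that keep the pair of some literal together.

\paragraph{A Robust Pattern.}
For a power of two $N$, identify $\Z_N$ with the leaves of the complete binary
tree, in their natural order.

\begin{lem}\label{lem:pattern}
There are $a_1,\dots,a_k\in\{0,\dots,22\}$ such that the following holds for all
integers $b$ and $1\le s\le N/64$, and both signs $\iota=\pm1$. If
$t_1,\dots,t_k$ are integers with $0\le t_i-b-\iota a_is\le s$, then their
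residues modulo $N$ satisfy a literal of $\phi$.
\end{lem}
\begin{proof}
Give the gap between $t-1$ and $t$ the \emph{weight} of the largest power of two
that divides $t$ (infinity for $t=0$). Any run of consecutive gaps has a unique
heaviest gap. For integers in a window of length less than $N/2$, the top split of
their residues is at the heaviest gap that they span. So $xy|z$ holds if the
heaviest gap spanned by $x,y,z$ is not between $x$ and $y$.

Take two literals with different pairs $P,P'$ and with third variables $z,z'$.
Give the elements of $P\cup P'$ distinct values $a_i\in\{0,2,4,6\}$, so that $P$
has the two smallest and $P'$ the two largest. We arrange that $z$ has the largest
if $z\in P'$, and that $z'$ has the smallest if $z'\in P$. All other variables get
the value $22$.

The pairs $P$ and $P'$ span disjoint sets of gaps. So one of them, say $P$, does
not span the heaviest gap spanned by $P\cup P'$. If $z\in P'$, then $P\cup\{z\}$
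spans that gap, and the first literal holds. Otherwise, each gap spanned by $P$ is
at distance less than $7s$ from a heavier gap, and so has weight less than $7s$.
There are at least $15s$ consecutive gaps between $P\cup P'$ and $z$, and one of
them has weight at least $7s$. Again the first literal holds.
\end{proof}

\paragraph{Split Laws.}
Call $S\subseteq[k]$ \emph{allowed} if the pair of some literal lies inside $S$ or
inside its complement. Fix one such literal for each allowed $S$, and call its
pair the \emph{tied pair} of $S$. Observe that
\begin{equation}\label{eq:flip}
\text{for each $i\in[k]$ there is $S\not\ni i$ such that $S$ and $S\cup\{i\}$ are allowed.}
\end{equation}
Indeed, if some edge of the pair graph avoids $i$, take $S=\emptyset$. Otherwise
there are two edges $\{i,y\},\{i,y'\}$, and we take $S=\{y\}$.

A \emph{split law} $\sigma$ gives each allowed set a positive rational weight,
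with total weight $|\sigma|\le1$. It defines a random \emph{base column}
$(w_1,\dots,w_k)\in\Z_N^k$. With probability $1-|\sigma|$ the column is
\emph{plain}, and all entries equal one uniform value. With probability
$\sigma(S)$ it is \emph{split by $S$}, and $S$ and its complement receive two
independent uniform values. Put
\[
\Sigma^\sigma_{ii'}=1-\sigma(\{S: S\text{ separates $i$ from $i'$}\}).
\]
This is a correlation matrix. By~\eqref{eq:flip}, its off-diagonal entries lie in
$[0,1)$.

Standard Gaussian vectors $\Gamma_1,\dots,\Gamma_k\in\R^d$ are
\emph{$\Sigma$-correlated} if they are jointly Gaussian with
$\E\Gamma_i\Gamma_{i'}^\top=\Sigma_{ii'}I$. A \emph{Gaussian tree} $F$ is a
measurable map from some $\R^d$ to the distributions on the leaves of a tree. We
write $F[\Sigma]$ for the law of the shape of leaves drawn independently from
$F(\Gamma_1),\dots,F(\Gamma_k)$, for $\Sigma$-correlated $\Gamma_i$.

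We use standard notions from the analysis of functions on product
spaces~\cite{OD}. For $f\colon\Z_N^\Lambda\to\R$ and a noise rate $\omega>0$, let
$\Inf_j(f)$ be the influence of coordinate $j$ on $T_{1-\omega}f$, where
$T_{1-\omega}$ resamples each coordinate with probability $\omega$. Then
$\sqrt{\Inf_j}$ is a translation-invariant seminorm bounded by the $L^2$ norm, and
$\sum_j\Inf_j(f)\le1/\omega$ if $|f|\le1$.

\begin{lem}\label{lem:inv}
Fix $N$, $q$, $\zeta>0$, and finitely many split laws. There are $\omega,\tau>0$
such that the following holds for every finite $\Lambda$. Let $g=(g_C)_C$ map
$\Z_N^\Lambda$ to the distributions on a set of at most $2q$ cells, with
$\Inf_j(g_C)\le\tau$ for all $j,C$. Then there is a map $G$ from some $\R^d$ to
these distributions such that, for each of the split laws $\sigma$, the following
two laws of $k$-tuples of cells are within $\zeta$:
\begin{itemize}
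\item independent draws from $g(w_1),\dots,g(w_k)$, where the $w_i$ are the rows
of a $k\times\Lambda$ matrix of independent base columns;
\item independent draws from $G(\Gamma_1),\dots,G(\Gamma_k)$, where the $\Gamma_i$
are $\Sigma^\sigma$-correlated.
\end{itemize}
\end{lem}
\begin{proof}
We use two results of Mossel about matrices whose columns are independent and
have a fixed law on a finite set. Both are uniform in the number of columns.

The first is \cite[Lemma~6.2]{Mossel}. If each entry of a column has maximal
correlation less than $1$ with the remaining entries, then replacing
$[0,1]$-valued functions $f_i$ by $T_{1-\omega}f_i$ changes $\E\prod_if_i(w_i)$ by
an amount that tends to $0$ with $\omega$. The hypothesis holds here:
by~\eqref{eq:flip}, any two values of the $i$th entry are compatible with a common
value of the remaining entries.

The second is the invariance principle \cite[Section~4]{Mossel}, in the form for
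Lipschitz test functions \cite[Section~3]{IM}. Choose a real orthonormal basis
$1,\chi_1,\dots,\chi_{N-1}$ on $\Z_N$, and write $T_{1-\omega}g$ as a vector $p$
of multilinear polynomials in the values $\chi_a(w_{ij})$. Replace these values by
Gaussians with the same covariances. For fixed $\omega$ and a fixed Lipschitz
function $\Psi$, this changes $\E\Psi(p(w_1),\dots,p(w_k))$ by an amount that
tends to $0$ with $\tau$.

In our case $\E\chi_a(w_{ij})\chi_{a'}(w_{i'j})$ is $\Sigma^\sigma_{ii'}$ if
$a=a'$ and $0$ otherwise. Let $\Pi$ be the nearest-point projection onto the
probability simplex. Put $G=\Pi\circ p$, and take
$\Psi(z_1,\dots,z_k)=\prod_i\Pi(z_i)_{C_i}$ for each tuple of cells
$(C_1,\dots,C_k)$.
\end{proof}

\paragraph{The Reduction.}
The next proposition is the main step.

\begin{prop}\label{prop:red}
For every $\eps\in(0,1)$ there is $p>0$ such that the following holds for every
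list $\sigma_1,\dots,\sigma_t$ of split laws of total weight at most $p$. There is
a randomized polynomial-time reduction from 3SAT to $\phi$-formulas such that,
with probability at least $2/3$,
\begin{enumerate}
\item a satisfiable instance gives a satisfiable formula;
\item an unsatisfiable instance gives a formula in which, for every tree, the law
of the shape of a random constraint is within $\eps$ of a mixture, over Gaussian
trees $F$, of the laws $\frac1t\sum_{h=1}^tF[\Sigma^{\sigma_h}]$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\eps'=\eps/12$. Take $\Delta$ from Lemma~\ref{lem:sample} for $k$ and
$\eps'$, and put $B=\Delta k^2$. The other constants are chosen in the following
order, each sufficiently small or large in terms of the earlier ones. First comes
a small $p$, after which the list of split laws is given. Then come a large $q$
and a large $D$, and we put $N=2^{D+6}$. Next, $\omega$ and $\tau$ are given by
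Lemma~\ref{lem:inv} with $\zeta=\min(\eps',1/q)$. Last comes a small $\gamma$.

\emph{Construction.} Take a game from Proposition~\ref{prop:sparse}. The variables
are the triples $(u,x,e)\in V\times\Z_N^\Lambda\times[M]$, and $n$ is their number.
The number $M$ of copies is the maximum of $|V|N^{|\Lambda|}$ and a large
constant, so that $M\ge\sqrt n$, $M\ge q$, and all $o(1)$ terms below are small.

A random constraint is drawn as follows. Choose uniformly a law $\sigma$ from the
list, a \emph{scale} $s\in\{2,4,\dots,2^D\}$, and a \emph{center} $v\in V$. Choose
$k$ independent arcs $(v,u_i,\pi_i)$ with tail $v$. Independently for each
$j\in\Lambda$, draw a base column $(w_{ij})_{i\in[k]}$ and independent uniform
$r_{ij}\in\{0,\dots,s-1\}$.
\begin{itemize}
\item If the column is plain, choose a random sign $\iota_j$ and put
$x_{ij}=w_{ij}+r_{ij}+\iota_ja_is$, with $a_i$ from Lemma~\ref{lem:pattern}.
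\item If it is split by $S$, overwrite $r_{ij}$ for one member of the tied pair of
$S$ by the value for the other member, and put $x_{ij}=w_{ij}+r_{ij}$.
\end{itemize}
Apply $\phi$ to the variables $(u_i,x_i\circ\pi_i^{-1},e_i)$, where $x_i$ is the
$i$th row and the $e_i\in[M]$ are independent and uniform. Each row $x_i$ is
uniform, even when conditioned on the arcs and on the types of the columns. In
particular, each of the $k$ variables is uniform.

Draw $\Delta n$ such constraints independently, and put
$L=\lfloor\log n/(4\log B)\rfloor$. A \emph{path} of length $l$ is a sequence of
$l$ distinct constraints, each with an entry position and a different exit
position, such that the exit variable of each is the entry variable of the next.
It is a \emph{cycle} if its $l$ entry variables are distinct and the last exit
variable is the first entry variable. Delete every constraint that lies on a cycle
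of length at most $L$. This includes the constraints with a repeated variable. The
remaining constraints form the output.

There are at most $(Bn)^l$ choices of $l$ constraints and positions. Each choice
is a path with probability $n^{1-l}$, and a cycle with probability at most
$n^{1-l}/M$. So the expected number of deleted constraints is at most
$\sum_{l\le L}lB^l\sqrt n=O(n^{3/4}\log n)$. With probability $1-o(1)$, at most a
fraction $\eps'$ is deleted.

\emph{Proof of (1).} Let $\ell$ be a $\gamma$-sparse labeling, with its set $O$.
We place the variable $(u,x,e)$ at the leaf $x_{\ell(u)}+\theta(u,x,e)$ of $\Z_N$,
for integer \emph{shifts} $\theta$ that are still to be found. Afterwards we
expand each leaf into a subtree on the variables placed there.

Consider a constraint with center $v$ and its column $j=\ell(v)$. Let
$o_i\in\{0,\dots,N-1\}$ be the shift that moves its $i$th variable to $x_{ij}$.
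Then $o_i=0$ unless the arc $(v,u_i,\pi_i)$ is violated. If the column is split,
then the tied pair has equal entries. If the third variable $z$ of its literal has
this entry too, increase $o_z$ by one. Writing $\theta_i$ for the shift of the
$i$th variable, we demand for all $i\ne i'$ that
\begin{equation}\label{eq:diff}
\theta_{i'}-\theta_i\ \le\ o_{i'}-o_i+
\begin{cases}1&\text{if column $j$ is plain,}\\0&\text{if column $j$ is split.}\end{cases}
\end{equation}
These demands imply the constraint. In the plain case the numbers $\theta_i-o_i$
take at most two consecutive values, and Lemma~\ref{lem:pattern} applies. In the
split case they are all equal, so the tied pair is placed at one leaf and $z$ at
another.

View~\eqref{eq:diff} as a directed edge from the $i$th to the $i'$th variable,
whose cost is the right-hand side. The system has an integer solution unless some
closed walk has negative cost. A shortest such walk repeats no variable. It also
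repeats no constraint: exchanging the heads of two edges from the same constraint,
and dropping loops, gives two shorter closed walks of no larger total cost. So it
is a cycle, and its length exceeds $L$. By averaging, it contains a path of length
$L$ and negative cost.

On this path, a constraint whose entry and exit arcs are not violated costs $1$ in
the plain case and at least $-1$ in the split case. Every constraint costs at
least $-N$. Hence more than $L/4$ of the constraints are in the split case, or
more than $L/(2N+2)$ of the $2L$ entry and exit arcs are violated.

Fix $L$ of the sampled constraints with their positions, and condition on the
event that they form a path. Each constraint after the first is then drawn
conditioned on its entry variable. So the reversed entry arcs and the exit arcs
form a stationary random walk of length $2L$ in the game. Each constraint is in
the split case with probability at most $p$, given the earlier ones. The first
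alternative therefore has probability at most $2^Lp^{L/4}$.

In the second alternative, the walk or its reverse has more than $L/(4N+4)$ arcs
in $O$. Each arc of the walk is in $O$ with probability at most $\gamma$, given
the earlier ones, and the reversed walk has the same law. So this alternative has
probability at most $2\cdot4^L\gamma^{L/(4N+4)}$.

We choose $p$ and $\gamma$ so that $2p^{1/4}$ and $4\gamma^{1/(4N+4)}$ are at most
$B^{-6}$. The expected number of paths of length $L$ and negative cost is then at
most
\[
(Bn)^L\,n^{1-L}\cdot3B^{-6L}=3nB^{-5L}=O(n^{-1/4}).
\]
So the output is satisfiable with probability $1-o(1)$.

\emph{Proof of (2).} Suppose that the game has value at most $\gamma$, and fix a
tree on the $n$ variables. We show that the shape of a freshly drawn random
constraint has a law within $9\eps'$ of a mixture of the required form. This
suffices, because sampling (Lemma~\ref{lem:sample}) and deletion each add at most
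$\eps'$.

For a set $C$ of leaves, let $f_{u,C}(x)$ be the fraction of $e\in[M]$ with
$(u,x,e)\in C$. Let $g_{v,C}(x)$ be the mean of $f_{u,C}(x\circ\pi^{-1})$ over the
arcs $(v,u,\pi)$ with tail $v$. Given $v$ and the rows $x_i$, the $k$ leaves are
independent, and the $i$th lies in $C$ with probability $g_{v,C}(x_i)$. For each
$v$, the measure $C\mapsto\E g_{v,C}$ has atoms at most $1/M$. We apply
Lemma~\ref{lem:coarse} to it and obtain the cells of $v$. Call $v$ \emph{good} if
$\Inf_j(g_{v,C})\le\tau$ for all $j$ and all cells $C$ of $v$.

\emph{Step 1: most centers are good.} For a vertex $u$, the functions $f_{u,I}$,
where $I$ is an initial interval of leaves, form an increasing chain. Grouping
them by their means, we select at most $1+128/\tau$ of them so that each is within
$L^1$ distance $\tau/128$ of a selected one. Let $\Lambda_u$ be the set of labels
$j$ for which some selected function has $\Inf_j\ge\tau/128$. Its size is bounded
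by a constant $K=K(\tau,\omega)$.

Suppose that $\Inf_j(g_{v,C})>\tau$. By convexity, an arc $(v,u,\pi)$ has
$\Inf_{\pi(j)}(f_{u,C})\ge\tau/2$ with probability at least $\tau/2$. The
indicator of $C$ is a signed sum of indicators of at most four initial intervals,
so one of these has $\Inf_{\pi(j)}(f_{u,I})\ge\tau/32$. Since
$\sqrt{\tau/32}-\sqrt{\tau/128}=\sqrt{\tau/128}$, we get $\pi(j)\in\Lambda_u$.
Label each tail $v$ that is not good by such a $j$, and each head $u$ by a random
element of $\Lambda_u$. This shows
$\Pr[v\text{ is not good}]\cdot\tau/(2K)\le\gamma$. For small $\gamma$, all but a
fraction $\eps'$ of the centers are good.

\emph{Step 2: removing the terms $\iota_ja_is$.} Fix $v$, $\sigma$, and the types
of the columns, and let $J$ be the set of plain columns. Let $A_s$ average a
function over independent shifts from $\{0,\dots,s-1\}$ in the coordinates in $J$.
Condition also on $s$, the signs, the base columns, and the $r_{ij}$ with
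$j\notin J$. The $k$ cells are then independent. The $i$th is $C$ with probability
$A_sg_{v,C}(y_i+a_is\iota)$, where $\iota$ is the vector of signs, extended by
zero outside $J$, and $y_i$ collects the remaining terms. Given $s$ and $\iota$,
the point $y_i$ is uniform. So removing the terms $\iota_ja_is$ changes the law of
the cells by at most
\begin{equation}\label{eq:drift}
\sum_{i,C}\Bigl(\E_{s,\iota}\bigl\|A_sg_{v,C}(\cdot+a_is\iota)-A_sg_{v,C}\bigr\|_2^2\Bigr)^{1/2}.
\end{equation}

Write the characters as $\exp(2\pi\mathrm i\langle\xi,x\rangle)$ with
$|\xi_j|\le1/2$, and put $\kappa^2=\sum_{j\in J}\xi_j^2$. In one coordinate, the
multiplier of $A_s$ has squared modulus at most $1/(1+s^2\xi_j^2)$. Indeed, its
modulus is at most $1/(2s|\xi_j|)$, which suffices if $s|\xi_j|\ge1$. As $s$ is
even, the modulus is also at most $|\cos(\pi s\xi_j/2)|$, which suffices
otherwise. Since $\E\langle\xi,\iota\rangle^2=\kappa^2$, the squared Fourier
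coefficient at $\xi$ enters the expectation in~\eqref{eq:drift} with a factor at
most
\[
\frac1D\sum_{s=2,4,\dots,2^D}\frac{\min(4,\,4\pi^2a_i^2s^2\kappa^2)}{1+s^2\kappa^2}=O(1/D),
\]
uniformly in $\kappa$. Thus~\eqref{eq:drift} is $O(kq/\sqrt D)$, which is at most
$\eps'$ for large $D$.

\emph{Step 3: removing the ties.} Now $x_i=w_i+r_i$. We replace the rows
$r_1,\dots,r_k$, one after the other, by fresh independent copies. For the $i$th
replacement, condition on $v,\sigma,s$, and $w_i$. The law of the $i$th leaf then
depends only on $r_i$. The other leaves depend on $r_i$ only through the columns
in which $i$ belongs to the tied pair. Each column has this property independently
with probability at most $p$, and independently of $r_i$.

Revealing such a random set of coordinates retains at most a fraction $p$ of the
variance of any function, by the Efron--Stein decomposition. So
Lemma~\ref{lem:decouple} applies with $\lambda=\sqrt p$. Altogether, the law of
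the coarse shape changes by $O(k^2p^{1/4})$. This bound does not depend on $q$,
and is at most $\eps'$ for small $p$.

\emph{Step 4: passing to Gaussians.} Fix a good $v$ and a scale $s$. The cells are
now drawn independently from $g(w_1),\dots,g(w_k)$, where
$g_C(w)=\E_rg_{v,C}(w+r)$. This map does not depend on $\sigma$, and its
influences are at most $\tau$. Take $G$ from Lemma~\ref{lem:inv}. Representing
each cell by one of its leaves turns $G$ into a Gaussian tree $F$. For each
$\sigma$ in the list, $F[\Sigma^\sigma]$ is within $\eps'$ of the present law of
the coarse shape.

Let $\lambda_0<1$ bound the off-diagonal entries of all the matrices
$\Sigma^\sigma$. We have $\E G_C\le3/q+\zeta\le4/q$. By Gaussian
hypercontractivity, $F[\Sigma^\sigma]$ gives $\bot$ probability at most
\[
k^2\sum_C(\E G_C)^{2/(1+\lambda_0)}\le k^2(4/q)^{(1-\lambda_0)/(1+\lambda_0)},
\]
which is at most $\eps'$ for large $q$.

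By the four steps, the coarse shape of a random constraint has a law within
$4\eps'$ of a mixture of the required form, and equals $\bot$ with probability at
most $5\eps'$. Otherwise it equals the shape. This gives the bound $9\eps'$.
\end{proof}

\paragraph{Proofs of the Theorems.}
It remains to choose the split laws.

\begin{proof}[Proof of Theorem~\ref{thm:forbidden}]
If $s<\alpha$, choose a rational $\delta$ with $\alpha_\delta>s$ and use
Lemma~\ref{lem:sdp}. The lower bound on $\alpha$ is Theorem~\ref{thm:alg}(2).

For the upper bound, take the corners and the midpoint of a square. For each of
the four right angles at the corners and the four right angles at the midpoint,
take the forbidden triple with $c$ at the apex. In the top split of any tree on
these five points, consider the side without the midpoint. If it contains two
adjacent corners, a constraint at the midpoint fails. Otherwise some corner is
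separated from both its neighbors, and its constraint fails. So $\alpha\le7/8$.

Now let $s>\alpha$, and let $\delta,\eps$ be small. There is a formula $\Phi_0$
with $\val(\Phi_0)\le\alpha+\eps$ that has a $\delta$-representation. After
perturbing and scaling, the points have integer coordinates, are distinct, and
still satisfy~\eqref{eq:cos}. Let $\kappa<1$ be rational and close to $1$. For
each constraint of $\Phi_0$, put $\kappa_1=\kappa^{|a|^2}$ and
$\kappa_2=\kappa^{|b|^2}$, and define a split law $\sigma$ as follows. The set
$\{y_i\}$ and its complement share the weight $1-\kappa_i$, and $\emptyset$ and
its complement share the weight $1-\kappa$. For $\kappa$ close to $1$,
Proposition~\ref{prop:red} applies to this list.

The Gaussian kernel is positive definite. So there are jointly Gaussian vectors
$\Gamma_x$, one for each variable of $\Phi_0$, with correlations
$\kappa^{|p_x-p_y|^2}$. On a constraint, both this correlation matrix and
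$\Sigma^\sigma$ have the entry $\kappa_i$ at $(c,y_i)$. At $(y_1,y_2)$ they have
the entries $\kappa^{|a-b|^2}$ and $\kappa_1+\kappa_2-1$. Given $\Gamma_c$, the
correlation of $\Gamma_{y_1}$ and $\Gamma_{y_2}$ in the two cases is
\[
\frac{\kappa^{|a-b|^2}-\kappa_1\kappa_2}{\sqrt{(1-\kappa_1^2)(1-\kappa_2^2)}}
\qquad\text{and}\qquad
\frac{-(1-\kappa_1)(1-\kappa_2)}{\sqrt{(1-\kappa_1^2)(1-\kappa_2^2)}} .
\]
As $\kappa\to1$, these tend to $\langle a,b\rangle/(|a||b|)$ and to $0$. So we may
assume that both have absolute value less than $3\delta$. By
Lemma~\ref{lem:decouple}, for every Gaussian tree $F$ both resulting laws of the
shape are within $O(\sqrt\delta)$ of the law in which $\Gamma_{y_1}$ and
$\Gamma_{y_2}$ are independent given $\Gamma_c$.

Drawing a leaf from $F(\Gamma_x)$ for each $x$ gives an assignment for $\Phi_0$,
which satisfies at most a fraction $\val(\Phi_0)$ of the constraints. Hence the
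reduction maps unsatisfiable instances to formulas of value at most
$\alpha+2\eps+O(\sqrt\delta)\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (2) is Theorem~\ref{thm:alg}(1).

(3) Let $\phi$ be wide. There is a distribution $\sigma_0$ on allowed sets that
separates every two variables with the same probability $t\ge1/k$. If no variable
lies in all edges of the pair graph, take a uniformly random singleton. Otherwise
there are three edges $\{c,y_1\},\{c,y_2\},\{c,y_3\}$. Then take a uniformly
random set that meets $\{c,y_1,y_2,y_3\}$ in an even number of elements. Such a
set never separates $c$ from all three $y_i$, and $t=1/2$.

Take a rational $p\le1$ from Proposition~\ref{prop:red} for $\eps/2$. Apply the
proposition to the single law $\sigma=p((1-\delta)\sigma_0+\delta\sigma_1)$, where
$\sigma_1$ is uniform on the allowed sets and $\delta>0$ is small and rational. We
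can write $\Sigma^\sigma$-correlated vectors as
\[
\Gamma_i=\sqrt{1-pt}\;\Gamma_0+\sqrt{pt}\;\Gamma_i',
\]
where $\Gamma_0$ is independent of the $\Gamma_i'$, and the $\Gamma_i'$ have
pairwise correlations at most $k\delta$ in absolute value. Condition on
$\Gamma_0$, and replace the $\Gamma'_i$ one after the other by independent copies.
Each has maximal correlation $O_k(\delta)$ with the others. By
Lemma~\ref{lem:decouple}, $F[\Sigma^\sigma]$ changes by $O_k(\sqrt\delta)\le\eps/2$
for every Gaussian tree $F$. Afterwards the leaves are independent and identically
distributed given $\Gamma_0$, so the law lies in $\cR_k$. Thus unsatisfiable
instances give $\eps$-quasirandom formulas.

(1) Let $\phi\in\cC$ have the fewest variables among the clauses that are not
tame.

Suppose first that $\phi$ is wide. By (3) it suffices to show that $\rho(\phi)<1$.
Take a tree that violates $\phi$, and identify two sibling leaves $a,b$. The
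literals that do not contain both $a$ and $b$ stay false in the contracted tree.
By minimality, they all have the same pair after the identification. So there is a
variable $x\notin\{a,b\}$ such that every literal of $\phi$ has $x$ in its pair,
or contains $a$ and $b$ but not as its pair. A caterpillar with $x$ at the top and
$a,b$ at the bottom therefore violates $\phi$. Every tree with $2^k$ leaves
contains a caterpillar with $k$ leaves, so the formula of all $\phi$-constraints
on $2^k$ variables is unsatisfiable. Its value is at least $\rho(\phi)$, and hence
$\rho(\phi)<1$.

Now let $\phi$ be narrow. If it has three variables, it is the forbidden triple,
and Theorem~\ref{thm:forbidden} applies. Otherwise, identifying $y_1$ with $y_2$,
and all variables outside $\{c,y_1,y_2\}$ with each other, shows that $\cC$
contains the single triple. Replace each forbidden triple on $c,y_1,y_2$ by $\phi$
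with $k-3$ fresh variables $z$, together with the triples $y_2z|y_1$.

If the forbidden triple holds, we can satisfy these $k-2$ constraints by attaching
the fresh variables to the first edge from the youngest common ancestor of
$y_1,y_2$ towards $y_2$. If it fails and all the triples hold, then the top split
separates $c$ from all other variables, and $\phi$ fails. Formulas of value at
most $9/10$ are therefore mapped to formulas of value at most $1-1/(10(k-2))$, and
the claim follows from Theorem~\ref{thm:forbidden}.
\end{proof}

\section{Concluding Remarks}

The pair graph of a clause determines more than the border between P and
NP-completeness. With one edge, satisfiable formulas can be solved. With two
adjacent edges they cannot, unless $\mathrm P=\mathrm{NP}$, but they can still be
told from quasirandom formulas. In all other cases even this is hard, and a random
tree is an optimal approximation.

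We have found the approximation threshold of satisfiable $\phi$-formulas for all
wide clauses and for the forbidden triple; for tame clauses it is $1$. We have not
found it for the narrow clauses with at least four variables that are not tame.
For them the angle at $c$ is unconstrained when another variable is far away, and
our reduction does not produce such configurations. We also do not know whether
$\alpha=2\sqrt2-2$. Finally, it remains open whether the sampling in
Proposition~\ref{prop:red} can be derandomized, and how the classification extends
to all the relations considered in~\cite{BJP}.

\end{document}
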